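\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}

\title[Blow-up for periodic KdV type systems]
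{Self-similar resonant cascades with application to the blow-up of small
periodic solutions of subcritical KdV type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Hamiltonian systems of one dimensional equations with dispersion
$\p_xD_x^\al$, positive dispersion coefficients and a quadratic nonlinearity in
divergence form. For $1\le\al\le2$ they are subcritical, and the conservation laws
bound every solution in $H^{\al/2}$. For each rational $\al\in[1,2[$ we construct
such a system for which arbitrarily small smooth periodic data blow up in finite
time. This includes a system of Benjamin-Ono equations. The solution converges at
the blow-up time to a nowhere differentiable function. On the real line the same
system has global solutions for all smooth data, and for $\al=2$ no system of our
class blows up on the circle. The main new ingredient is a self-similar solution of
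an infinite Hamiltonian chain of resonant triads, which we embed in the partial
differential equation.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the systems
\begin{align}
 \p_tu_a+d_aL_{\al+1}u_a+\p_x\big(\p_aF(u)\big)&=0,\quad (t,x)\in\R\times\T,\quad 1\le a\le n,
 \label{eq1}\\
 u(0,x)&=u_0(x),\quad x\in\T,\label{initial}
\end{align}
where $u=(u_1,\dots,u_n)$ takes values in $\R^n$ and $\T=\R/2\pi\Z$. We make the
following assumptions.

\begin{hyp}\label{hyp1}
The constants $d_a$ are positive, $1\le\al\le2$, and $L_{\al+1}=-\p_xD_x^\al$ is the
Fourier multiplier by $-ip(\xi)$, with $p(\xi)=\xi|\xi|^\al$.
\end{hyp}

\begin{hyp}\label{hyp2}
$F$ is a real linear combination of monomials $u_au_bu_c$, in each of which
$d_a,d_b,d_c$ are pairwise distinct.
\end{hyp}

For $\al=2$ these are coupled Korteweg-de Vries (KdV) equations, and for $\al=1$ they
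are coupled Benjamin-Ono equations. Smooth solutions conserve the $L^2$-norm and the
energy
\[
 E(u)=\frac12\sum_ad_a\int|D_x^{\al/2}u_a|^2-\int F(u).
\]
Since $\|u\|_{L^3}^3\lesssim\|u\|_{L^2}^{3-1/\al}\|u\|_{H^{\al/2}}^{1/\al}$, every smooth
solution remains bounded in $H^{\al/2}$. The critical Sobolev index is
$\frac12-\al<0$, so both conserved quantities are subcritical. The question is whether
they guarantee global regularity.

For one equation, this question motivates the work of Molinet and Tanaka. They allow
a general symbol, convex at high frequencies, and an entire nonlinearity. They proved
unconditional local well-posedness in $H^s(\T)$ for $s\ge1-\frac\al{2(\al+1)}$ in
\cite{MT22}, and for $s\ge1-\frac\al4$, $s>\frac12$, in \cite{MT}. The second result
reaches the energy space for $\al\ge\frac43$. It gives global solutions for small data,
and for all data when the nonlinearity is subcritical or defocusing. On $\R$ they
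lowered this bound to $\al\ge\frac54$ \cite{MT25}. See also \cite{HIKK,Mol} for
quadratic nonlinearities, and \cite{Oh,YZ} for the effect of resonances on the local
theory of coupled KdV equations.

More generally, Linares, Pilod and Saut \cite{LPS} ask how much dispersion is needed to
prevent the blow-up of a hyperbolic equation or system. Singularities are known to form
when the dispersion is weaker than the derivative in the nonlinearity \cite{OP}, or
when the nonlinearity is $L^2$-critical and the mass is large enough \cite{MM,MP}.
Neither mechanism is available for \eqref{eq1}.

In this paper we show that, for periodic systems, the answer is that the full KdV
dispersion is needed. The reason is a three-wave resonance, which convexity excludes
for a single equation. Three resonant modes with wave numbers of size $N$ and
amplitudes $N^{-s}$ exchange energy in a time $N^{s-1}$. These times are summable along
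a geometric sequence if $s<1$, while the conservation of energy only requires
$s\ge\frac\al2$. The difficulty is to realize infinitely many such exchanges with one
finite Hamiltonian system and one smooth initial datum.

Our main new ingredient is a self-similar solution of a chain of resonant triads. At
each step of the chain, two modes drive four long ladders of harmonics. The ends of the
ladders then generate a copy of the two modes, with wave number multiplied by a large
integer $r$ and amplitude multiplied by about $4/r$. The time scale is divided by about
$4$ at each step and the energy is multiplied by about $16r^{\al-2}$, which is small
for $\al<2$.

Several ideas come from elsewhere. Tao designed equations so that they carry a
self-similar blow-up in \cite{T16,T18}; those problems are supercritical. Chains of
resonances were used in \cite{CKSTT} to obtain a finite growth of Sobolev norms. Finite
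time cascades are known for dyadic models \cite{KP} and for some fully resonant
Hamiltonian systems \cite{BG}. Recently Kim \cite{Kim} derived blow-up for the GOY and
Sabra shell models from a computer-assisted self-similar solution. The kernel vector of
our ladders is what quantum optics calls a dark state \cite{VRSB}, and we use the normal
form method of Shatah \cite{Sh}.

Let us specify what we mean by blow-up. The Hessian of $F$ is symmetric, so the
classical energy method, with the commutator estimate of \cite{KaP}, applies to
\eqref{eq1} on $\T$ and on $\R$. Each $u_0\in H^\infty$ has a maximal solution in
$C([0,T[;H^\infty)$, with $T\gtrsim\|u_0\|_{H^2}^{-1}$. It is unique among solutions
continuous in $H^2$, and if $T<\infty$ then $\int_0^T\|\p_xu\|_{L^\infty}dt=\infty$.

\begin{defn}
We call $T$ the \emph{lifespan} of $u_0$, and we say that the solution \emph{blows up}
if $T<\infty$. We say that \eqref{eq1} is \emph{nondegenerate} if, for every monomial
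$u_au_bu_c$ of $F$, none of the numbers $d_a^{-1/\al},d_b^{-1/\al},d_c^{-1/\al}$ is the
sum of the other two.
\end{defn}

\begin{thm}[Blow-up for small smooth data]\label{theo1}
Let $\al\in[1,2[$ be rational and let $0<s<1$. There exist a nondegenerate system
\eqref{eq1} satisfying Hypotheses \ref{hyp1}--\ref{hyp2} and constants $T_0,\e_0>0$
with the following property. For every $\e\in]0,\e_0]$ there is $u_0\in C^\infty(\T)$,
of mean zero, such that
\[
 \|u_0\|_{H^\sigma}\le C_\sigma\e\quad\text{for all }\sigma\ge0,
\]
and whose lifespan is $T=T_0/\e$. Moreover:
\begin{enumerate}
\item $\|\p_xu(t)\|_{L^1}\sim\|\p_xu(t)\|_{L^\infty}\sim(T-t)^{-1}$ for $0\le t<T$;
\item $\|u(t)\|_{H^s\cap C^s}\lesssim\e$ for $0\le t<T$, and $u(t)$ converges in
$H^s\cap C^s$, as $t\to T$, to a nowhere differentiable function.
\end{enumerate}
All constants are independent of $\e$.
\end{thm}

\begin{rem}
The lifespan is of the same order $1/\e$ as the lower bound that ignores dispersion.
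Taking $u(t)$ as initial datum, with $t$ close to $T$, we also see that the lifespan of
smooth solutions has no lower bound in terms of the $H^s$-norm. Thus the local theory
and the small data global existence of \cite{MT} both fail for systems.
\end{rem}

The next result shows that the periodic setting and the restriction $\al<2$ are both
necessary. Its proof uses standard tools.

\begin{thm}[Global existence]\label{theo2}
Assume Hypotheses \ref{hyp1}--\ref{hyp2}. Every $u_0\in H^\infty$ has infinite lifespan
in each of the following cases:
\begin{enumerate}
\item the problem is posed on $\T$ and $\al=2$;
\item the problem is posed on $\R$ and the system is nondegenerate.
\end{enumerate}
\end{thm}

\begin{cor}[Sharp dispersion threshold]
Let $\al\in[1,2]$ be rational. Smooth periodic solutions are global for all systems
satisfying Hypotheses \ref{hyp1}--\ref{hyp2} if and only if $\al=2$. For $\al<2$ there
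is a system which has global solutions for all data in $H^\infty(\R)$, and blow-up
solutions for arbitrarily small data in $C^\infty(\T)$.
\end{cor}

\begin{rem}
Our systems have many components and their coefficients are chosen for the purpose.
Rationality of $\al$ is used to make the resonances exact. We do not treat irrational
$\al$, and we make no claim about the scalar equation.
\end{rem}

In Section \ref{sec2} we fix the notation, define the system and study its resonances.
Section \ref{sec3} constructs the self-similar solution. Section \ref{sec4} contains the
linear estimates and the normal form. Theorems \ref{theo1} and \ref{theo2} are proved in
Section \ref{sec5}.

\section{Notation, the System and Resonance Relations}\label{sec2}

\subsection{Notation}
We set $\LR\tau=(1+\tau^2)^{1/2}$ and
$\hat u(\xi)=\frac1{2\pi}\int_\T e^{-ix\xi}u\,dx$. We denote by $X_m$ the space of
continuous functions on $]-\infty,0]$, with values in a finite dimensional space, such
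that
\[
 \|g\|_{X_m}=\sup_{\tau\le0}\LR\tau^m|g(\tau)|<\infty .
\]
By Ascoli's theorem, a bounded subset of $X_{m+1}$ with a uniform Lipschitz bound is
relatively compact in $X_m$. In Section \ref{sec3} the implicit constants are independent
of the parameter $r$. Elsewhere they may depend on the system, but not on the small
parameters $\e$ and $t_0$ introduced in Section \ref{sec4}.

\subsection{Definition of the System}
Fix a rational $\al\in[1,2[$. Let $r$ be a large power of $2$ such that $R=r^{1+\al}$ is
also a power of $2$. Define the odd integers
\[
 n_1=R-r+1,\quad n_2=R-2r+1,\quad n_3=2R-r+1,\quad n_4=2R-2r+1 .
\]
The set $\mathcal A$ of \emph{types} consists of two symbols $P,Q$ and of the pairs
$(q,m)$ with $1\le q\le4$, $1\le m\le n_q$. To each type we attach a pair $(k,\omega)$
of positive integers:
\[
 P:(1,1),\qquad Q:(1,2),\qquad
 (q,m):\begin{cases}(m+1,2m+1),&q=1,3,\\ (m+1,m+2),&q=2,4.\end{cases}
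\]
Put $(\Pi_q,\Sigma_q)=(Q,P)$ for $q=1,3$ and $(\Pi_q,\Sigma_q)=(P,Q)$ for $q=2,4$, and
let $(q,0)$ stand for $\Sigma_q$. A \emph{triad} is one of the following triples
$(a,b,c)$ of types. It carries an index $\iota\in\{0,1\}$.
\begin{itemize}
\item The \emph{ladder triads} $(\Pi_q,(q,m),(q,m+1))$, $0\le m<n_q$, with $\iota=0$.
\item The \emph{links} $(P,(2,n_2),(1,n_1))$ and $(Q,(4,n_4),(3,n_3))$, with $\iota=1$.
\end{itemize}
One checks directly that every triad satisfies
\begin{equation}\label{res}
 r^\iota k_a+k_b=k_c,\qquad R^\iota\omega_a+\omega_b=\omega_c .
\end{equation}
We set $d_a=\omega_ak_a^{-1-\al}$, so that $d_ap(k_ar^j)=\omega_aR^j$. Then $d_P=1$,
$d_Q=2$, and for $m\ge1$ the number $d_{(q,m)}$ is at most $\frac34$ and strictly
decreasing in $m$. For the links we have
\begin{equation}\label{dlink}
 d_a\in\{1,2\},\qquad d_c\to0,\qquad d_c/d_b\to2\qquad\text{as }r\to\infty .
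\end{equation}
Hence $d_a,d_b,d_c$ are pairwise distinct in every triad.

Let $\ell$ be a large integer, chosen in Lemma \ref{lem_res}. The unknown $u$ consists of
the real and imaginary parts of complex functions $z_{a,h}$, with $a\in\mathcal A$ and
$h\in\Z/\ell\Z$. The dispersion coefficient of $z_{a,h}$ is $d_a$. We take
\begin{equation}\label{defF}
 F=\operatorname{Re}\sum_{h}\ \sum_{\text{triads }(a,b,c)}
 \frac{i\gamma_{abc}}{\sqrt{k_ak_bk_c}}\,z_{a,h+\iota}\,z_{b,h}\,\overline{z_{c,h}} ,
\end{equation}
where the real \emph{strengths} $\gamma_{abc}$ are chosen in Section \ref{sec3}. In
complex notation, \eqref{eq1} reads
\begin{equation}\label{eqz}
 \p_tz_{a,h}+d_aL_{\al+1}z_{a,h}+2\p_x\big(\p F/\p\overline{z_{a,h}}\big)=0 .
\end{equation}

Hypotheses \ref{hyp1}--\ref{hyp2} hold, and the system is nondegenerate. Indeed,
$d^{-1/\al}=k(\omega/k)^{-1/\al}$. In a ladder triad, $d_c^{-1/\al}$ is the largest of the
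three numbers. It is strictly less than the sum of the other two, by \eqref{res} and the
strict convexity of $y\mapsto y^{-1/\al}$, since $\omega_a/k_a\ne\omega_b/k_b$. In a link,
\eqref{dlink} gives $d_b^{-1/\al}>d_a^{-1/\al}+d_c^{-1/\al}$.

\subsection{Resonance Relations}
A \emph{mode} is a triple $(a,h,\xi)$ with $\xi\in\Z\setminus\{0\}$. The \emph{shell
modes} of level $j\ge0$ are the modes $(a,j\bmod\ell,k_ar^j)$. An \emph{interaction} is a
triple of modes
\[
 (a,h+\iota,\xi_a),\quad(b,h,\xi_b),\quad(c,h,\xi_c),\qquad \xi_a+\xi_b=\xi_c,
\]
where $(a,b,c)$ is a triad. We write $\xi_{\max}$ and $\xi_{\min}$ for the largest and the
smallest of $|\xi_a|,|\xi_b|,|\xi_c|$, and we set
\[
 \Omega=d_ap(\xi_a)+d_bp(\xi_b)-d_cp(\xi_c).
\]
The interaction is \emph{principal} if, for some $j\ge0$ with $j\equiv h \pmod \ell$, its
frequencies are
\[
 \xi^{(j)}:=r^j(r^\iota k_a,k_b,k_c).
\]
It then consists of three shell modes, and $\Omega=0$ by \eqref{res}. Given $K$, we call an
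interaction \emph{balanced} if $\xi_{\max}\le K\xi_{\min}$.

\begin{lem}\label{lem_res}
For $r$ large, one can choose $K$ and $\ell$ so that principal interactions are balanced
and the following properties hold.
\begin{enumerate}
\item An unbalanced interaction satisfies $|\Omega|\gtrsim\xi_{\max}^{1+\al}$.
\item A balanced interaction that contains two shell modes is principal.
\item There are pairwise disjoint sets $\mathfrak B_j$, $j\ge0$, of non-shell modes with
$|\xi|\sim r^j$, with this property. If a balanced ladder interaction contains exactly one
shell mode, of level $j$, then its other two modes belong to $\mathfrak B_j$.
\item A balanced link interaction that contains exactly one shell mode satisfies
$|\Omega|\gtrsim\xi_{\max}^\al$.
\end{enumerate}
\end{lem}

\begin{proof}
If one frequency vanishes, then $|\Omega|$ is a positive multiple of $\xi_{\max}^{1+\al}$,
because $d_a,d_b,d_c$ are distinct. Continuity and homogeneity give (1) for $K$ large. We
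take $K\ge2R$, so that the entries of $\xi^{(j)}$ lie in $[r^j,Kr^j]$. Then we choose $\ell$
with $r^\ell>K^3$.

Consider a balanced interaction containing a shell mode. The frequency of this mode is the
corresponding entry of $\xi^{(j)}$ for some $j\equiv h$. Here $j\ge0$, except that $j=-1$
when the mode is the first mode of a link and has level $0$. All three frequencies lie, in
absolute value, in $I_j=[K^{-1}r^j,K^2r^j]$. These intervals are disjoint for distinct $j$
in a class modulo $\ell$. A second shell mode must therefore correspond to the same $j$,
which is then non-negative. The relation $\xi_a+\xi_b=\xi_c$ determines the third frequency,
and (2) follows. For (3), let $\mathfrak B_j$ be the set of non-shell modes $(a,h,\xi)$ with
$h\equiv j$ and $|\xi|\in I_j$.

To prove (4), we find the real zeros of $\Omega$ for a link. There is none with $\xi_b=0$,
apart from the origin. Since $\Omega$ is odd and homogeneous, it is enough to consider
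\[
 g(y)=\Omega(y,1,1+y)=d_ap(y)+d_b-d_cp(1+y).
\]
Let $\kappa=(d_c/d_a)^{1/\al}$, which is small by \eqref{dlink}. We have $g'>0$ outside the
interval $\{|y|\le\kappa|1+y|\}$. On this interval, $g=d_b-d_c(1+O(\kappa))<0$, again by
\eqref{dlink}. Hence $g$ has exactly one zero, and it is simple. By \eqref{res}, the zero
set of $\Omega$ is therefore the line $\Delta=\R\xi^{(0)}$, and by homogeneity
\[
 |\Omega(\xi)|\gtrsim|\xi|^\al\operatorname{dist}(\xi,\Delta).
\]
In the situation of (4), one coordinate of $\xi-\xi^{(j)}$ vanishes. So this vector equals
$\beta(0,1,1)$, $\beta(1,0,1)$ or $\beta(1,-1,0)$, with $\beta\in r^{-1}\Z$. We have
$\beta\ne0$: if $j\ge0$, because the interaction is not principal, and if $j=-1$, because
$k_b\equiv2\pmod r$. None of these three directions is that of $\Delta$. Thus
$\operatorname{dist}(\xi,\Delta)\gtrsim1$.
\end{proof}

Write the Fourier coefficient of a shell mode of level $j$ as
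$\sqrt{k_a}\,e^{i\omega_aR^jt}v_{a,j}$. By \eqref{defF}--\eqref{eqz}, a principal interaction
of strength $\gamma$ contributes the terms
\begin{equation}\label{triad}
 \gamma r^jv_{a,j+\iota}v_{b,j},\qquad
 -\gamma r^j\,\overline{v_{a,j+\iota}}\,v_{c,j},\qquad
 -\gamma r^{j+\iota}\,\overline{v_{b,j}}\,v_{c,j}
\end{equation}
to $\p_tv_{c,j}$, $\p_tv_{b,j}$ and $\p_tv_{a,j+\iota}$, respectively. Keeping only these
terms, and letting $j$ run over all of $\Z$, we obtain the \emph{resonant system}
\begin{equation}\label{shell}
 \p_tv_j=r^j\,\Gamma(v_{j-1},v_j,v_{j+1}),\qquad v_j\in\C^{\mathcal A},\quad j\in\Z .
\end{equation}
The map $\Gamma$ is a homogeneous quadratic polynomial in the real and imaginary parts of
its arguments. It does not depend on $\ell$.

\section{A Self-Similar Solution of the Resonant System}\label{sec3}

We introduce the parameters
\[
 \eta=r^{\al/2-1}=(R/r^3)^{1/2},\qquad\delta^2=\eta/R,\qquad\La=\sqrt R/\eta,
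 \qquad\mu=\rho/r,
\]
where $\rho\in[3,5]$ is to be determined. Since $\al<2$, we have $\eta\to0$ as
$r\to\infty$. The ladder triad from $(q,m)$ to $(q,m+1)$ receives the strength
\begin{equation}\label{strength}
 \gamma_0=2\delta\La,\qquad\gamma_m=\La^2\ \ (1\le m\le n_q-2),\qquad\gamma_{n_q-1}=\La .
\end{equation}
Both links receive the strength $-\mu^2/\delta^2$.

\begin{prop}[Self-similar solution]\label{prop_ss}
For $r$ large, there is $\rho\in[3,5]$ such that \eqref{shell} has a real solution
\[
 S_j(t)=\mu^jA(\rho^jt),\qquad t\le0,\quad j\in\Z,
\]
where $A$ and $A'$ belong to $X_m$ for every $m$, and $A_P\ge\frac14$ on $[-1,0]$.
\end{prop}

Since $r\mu=\rho$, the profile must solve
\begin{equation}\label{profile}
 A'(\tau)=\Gamma\big(\mu^{-1}A(\tau/\rho),A(\tau),\mu A(\rho\tau)\big).
\end{equation}
We write $P,Q$ for $A_P,A_Q$, so that $\Pi_q,\Sigma_q$ now denote these functions. We put
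$A_{(q,m)}=\delta x^q_m$ and $Y_q=x^q_{n_q}$. Let $J_q$ be the skew-symmetric matrix
\[
 (J_qx)_m=\gamma_{m-1}x_{m-1}-\gamma_mx_{m+1},\qquad1\le m\le n_q,
\]
where the terms with $x_0$ and $x_{n_q+1}$ are omitted. By \eqref{triad} and the identity
$\mu^3/\delta^2=\rho^3\eta$, the ladder components of \eqref{profile} are
\begin{equation}\label{ladder}
 (x^q)'=\Pi_q\big(J_qx^q+2\La\Sigma_qe_1\big)+f_qe_{n_q},
\end{equation}
where
\[
 (f_1,f_2,f_3,f_4)=\rho^3\eta\,\big(-P(\rho\tau)Y_2,\ P(\rho\tau)Y_1,\
 -Q(\rho\tau)Y_4,\ Q(\rho\tau)Y_3\big).
\]
The two remaining components are
\begin{equation}\label{pumps}
\begin{aligned}
 P'&=(Y_1Y_2)(\tau/\rho)-\pi_2-\pi_4-\sigma_1-\sigma_3,\\
 Q'&=(Y_3Y_4)(\tau/\rho)-\pi_1-\pi_3-\sigma_2-\sigma_4,
\end{aligned}
\end{equation}
with
\[
 \sigma_q=2\delta^2\La\Pi_qx_1^q,\qquad
 \pi_q=\delta^2\Big(2\La\Sigma_qx_1^q+\La^2\sum_{m=1}^{n_q-2}x^q_mx^q_{m+1}
 +\La x^q_{n_q-1}Y_q\Big).
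\]

We take $(P',Q',\rho)\in X_3^2\times[3,5]$ as unknown, with $P$ and $Q$ the primitives that
vanish at $-\infty$. Set
\[
 G(\tau)=\Big(2\int_{-\infty}^\tau PQ\Big)^2 .
\]
The proof rests on two lemmas. The first says that, despite their length, the ladders reduce
\eqref{pumps} to a small perturbation of $P'=Q'=G(\cdot/\rho)$.

\begin{lem}\label{lem_ladder}
Let $(P',Q')$ range over a fixed bounded subset of $X_3^2$ and let $\rho\in[3,5]$. The linear
system \eqref{ladder}, $1\le q\le4$, has a unique solution that tends to zero at $-\infty$,
and this solution is in $X_2$. With this solution, \eqref{pumps} takes the form
\begin{equation}\label{fixed}
 P'=G(\cdot/\rho)+\cE_1,\qquad Q'=G(\cdot/\rho)+\cE_2,\qquad\|\cE\|_{X_4}\lesssim\eta .
\end{equation}
For fixed $r$, the map $(P',Q',\rho)\mapsto\cE\in X_3^2$ is continuous and has relatively
compact range.
\end{lem}

\begin{proof}
The coefficients and the source of \eqref{ladder} are integrable, which gives existence and
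uniqueness. In $\R^{n_q}$ consider the vectors
\[
 \zeta=e_{n_q}+\frac1\La\sum_{m\text{ odd},\ m<n_q}e_m,\qquad
 \chi=\frac2\La\sum_{m\text{ even}}e_m .
\]
Since $n_q$ is odd, \eqref{strength} gives
\[
 J_q\zeta=0,\qquad J_q\chi+2\La e_1=2e_{n_q}.
\]
Moreover $|\zeta-e_{n_q}|$ and $|\chi|$ are at most $2\sqrt{n_q}/\La$. Define $y_q$ and $c^q$ by
\[
 y_q(\tau)=\int_{-\infty}^\tau(2PQ+f_q),\qquad x^q=y_q\zeta+\Sigma_q\chi+c^q .
\]
As $\Pi_q\Sigma_q=PQ$, equation \eqref{ladder} becomes
\[
 (c^q)'=\Pi_qJ_qc^q+y_q'(e_{n_q}-\zeta)-\Sigma_q'\chi .
\]
Let $\beta_q(\tau)=\int_{-\infty}^\tau(|y_q'|+|\Sigma_q'|)$. The skew-symmetry of $J_q$ gives
$|c^q|\le2\sqrt{n_q}\La^{-1}\beta_q$. Hence
\begin{equation}\label{key}
 |x^q-y_qe_{n_q}|\le4\sqrt{n_q}\,\La^{-1}\beta_q\lesssim\eta\beta_q .
\end{equation}
In particular $|Y_q|\lesssim\beta_q$. Therefore $\beta=\max_q\beta_q$ satisfies
\[
 \beta(\tau)\lesssim\LR\tau^{-2}+\int_{-\infty}^\tau\LR\sigma^{-2}\beta(\sigma)\,d\sigma,
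\]
and Gronwall's lemma yields $\beta\lesssim\LR\tau^{-2}$. Using \eqref{key} and the factor
$\eta$ in $f_q$, we obtain
\[
 \Big|Y_q(\tau)-2\int_{-\infty}^\tau PQ\Big|\lesssim\eta\LR\tau^{-2}.
\]
So $Y_1Y_2-G$ and $Y_3Y_4-G$ are $O(\eta)$ in $X_4$. The estimate \eqref{key} also gives
$\La^2\sum_{m<n_q}(x_m^q)^2\lesssim n_q\LR\tau^{-4}$, whence
\[
 |\sigma_q|+|\pi_q|\lesssim n_q\delta^2\LR\tau^{-4}\lesssim\eta\LR\tau^{-4}.
\]
This proves \eqref{fixed}.

For fixed $r$, the functions $P,Q,x^q$ have bounded derivatives, so $\cE$ is uniformly
Lipschitz in $\tau$. This and the $X_4$-bound give compactness. Gronwall's lemma shows that
$x^q$ depends continuously on $(P',Q',\rho)$, locally uniformly in $\tau$. With the
$X_4$-bound, this gives continuity in $X_3^2$.
\end{proof}

The limit problem has the solution $P=Q=e^\tau$, $\rho=4$, for which $G=e^{4\tau}$. The
second lemma shows that this solution persists under perturbation.

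\begin{lem}\label{lem_limit}
There are a ball $B$ centered at $0$ in $X_3^2$ and a continuous map
$\Theta:B\to X_3^2\times[3,5]$ with bounded range, both independent of $r$, such that
$\Theta(0)=(e^\tau,e^\tau,4)$ and $(P',Q',\rho)=\Theta(g)$ satisfies
\[
 P'=G(\cdot/\rho)+g_1,\qquad Q'=G(\cdot/\rho)+g_2 .
\]
\end{lem}

\begin{proof}
The functions $G$, $\tau G'$ and $\tau^2G''$ are continuous polynomial functions of
$(P',Q')\in X_3^2$ with values in $X_6$. Hence
\[
 \Phi(P',Q',\rho)=\big(P'-G(\cdot/\rho),\,Q'-G(\cdot/\rho)\big)
\]
is a $C^1$ map into $X_3^2$. Its differential at $(e^\tau,e^\tau,4)$ is a compact perturbation
of the projection $X_3^2\times\R\to X_3^2$, so it is Fredholm of index $1$. We show that its
kernel has dimension at most $1$. It is then onto, and the implicit function theorem provides
$\Theta$.

An element of the kernel has the form $(y',y',\varrho)$, with $y\in X_2$ and
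\[
 y'(\tau)=8e^{\tau/2}\int_{-\infty}^{\tau/4}e^\sigma y(\sigma)\,d\sigma
 -\frac\varrho4\tau e^\tau .
\]
Thus $y$, $y'$ and $y''$ are bounded. The function $\psi=e^{-\tau}y$ satisfies
\begin{equation}\label{psi}
 \psi(\tau)=8\int_0^\infty\!\!\int_0^\infty e^{-\sigma_1-2\sigma_2}\,
 \psi\Big(\frac{\tau-\sigma_1}4-\sigma_2\Big)d\sigma_1d\sigma_2-\frac\varrho4(\tau-1).
\end{equation}
Let $C_*=\sup_{\tau\le0}e^\tau|\psi''(\tau)|<\infty$. Differentiating \eqref{psi} twice, we get
\[
 |\psi''(\tau)|\le\frac{C_*}2e^{-\tau/4}\int_0^\infty\!\!\int_0^\infty
 e^{-\frac34\sigma_1-\sigma_2}d\sigma_1d\sigma_2\le\frac23C_*e^{-\tau}.
\]
Hence $C_*=0$ and $\psi=\lambda_1\tau+\lambda_0$. The right-hand side of \eqref{psi} then equals
$\lambda_1\tau+4\lambda_0-3\lambda_1-\frac\varrho4(\tau-1)$. This forces $\varrho=0$ and
$\lambda_0=\lambda_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_ss}]
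By Lemmas \ref{lem_ladder} and \ref{lem_limit}, for $r$ large the map $\cE\circ\Theta$ is
continuous and compact, and it sends a closed ball of radius $O(\eta)$ in $X_3^2$ into itself.
Schauder's theorem gives a fixed point $g$. Then $\Theta(g)$ solves \eqref{fixed}, and we obtain
a solution $A\in X_2$ of \eqref{profile}. As $r\to\infty$, $P\to e^\tau$ uniformly, so that
$P\ge\frac14$ on $[-1,0]$. Finally, $\Gamma$ is quadratic, so $A\in X_m$ implies $A'\in X_{2m}$
and $A\in X_{2m-1}$. Starting from $m=2$, this gives the rapid decay.
\end{proof}

From now on we fix $r$ so large that Lemma \ref{lem_res} and Proposition \ref{prop_ss} apply and
\begin{equation}\label{rlarge}
 \mu\rho\le\tfrac12,\qquad\mu r^s<1,
\end{equation}
where $s$ is given in Theorem \ref{theo1}. This determines the system.

\section{Linear Estimates and Normal Form}\label{sec4}

\subsection{The Linearized Resonant System}
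Write the linearization of \eqref{shell} at $S$ as $\p_t\phi_j=\cL_j(t)\phi$. We do not know
whether $S$ is stable, so we do not prescribe initial data. Instead we construct a right inverse
on a space of perturbations that are small compared with $S$ at high levels. For parameters $M$
and $\theta$, set
\[
 W_j(t)=(\theta\mu)^j\LR{\rho^jt}^{-M},\qquad
 \|\phi\|_W=\sup_{j\in\Z,\ t\le0}\frac{|\phi_j(t)|}{W_j(t)} .
\]

\begin{prop}\label{prop_lin}
There exist an integer $M$ with $\rho^M\ge r^3$, a number $\theta\in]\rho^{-1},1[$ and a linear
map $H\mapsto\phi$ on sequences of continuous functions with $\|H\|_W<\infty$, such that
$\|\phi\|_W\lesssim\|H\|_W$ and
\begin{equation}\label{lin}
 \phi_j(t)=\int_{-\infty}^t\cL_j(t')\phi(t')\,dt'+H_j(t),\qquad j\in\Z,\quad t\le0 .
\end{equation}
If $H$ vanishes for $t\le t_0$, then for every $m$
\begin{equation}\label{tail}
 |\phi_j(t_0)|\le C_m\|H\|_W\,(\theta\mu)^j\LR{\rho^jt_0}^{-m}.
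\end{equation}
\end{prop}

\begin{proof}
Put $\phi_j(t)=\mu^j\tilde\phi_j(\rho^jt)$, and define $\tilde H_j$ in the same way. Then
$\|\phi\|_W=\sup_j\theta^{-j}\|\tilde\phi_j\|_{X_M}$, and \eqref{lin} becomes
\begin{equation}\label{conv}
 \tilde\phi_j-\sum_{|l|\le1}\cK_l\tilde\phi_{j+l}=\tilde H_j,\qquad
 \cK_lg(\tau)=\int_{-\infty}^\tau B_l(\sigma)g(\rho^l\sigma)\,d\sigma .
\end{equation}
Here we identify $\C^{\mathcal A}$ with a real vector space. The real matrices $B_l$ are linear
in $A(\sigma/\rho)$, $A(\sigma)$ and $A(\rho\sigma)$. They decay rapidly and do not depend on $j$.
Thus the $\cK_l$ are compact on $X_M$. After complexification,
\[
 \cK(z)=z^{-1}\cK_{-1}+\cK_0+z\cK_1
\]
is an analytic family of compact operators on $\C\setminus\{0\}$.

We claim that $I-\cK(\rho^M)$ is invertible if $M$ is large. Choose $C_0$ such that
$B(\sigma):=\sum_l|B_l(\sigma)|\le C_0/(1+|\sigma|)$, and take $M\ge2eC_0$ with $\rho^M\ge r^3$.
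For $0<\kappa\le1$, use on $X_M$ the equivalent norm $\sup(\kappa+|\tau|)^M|g(\tau)|$. If $g$ has
norm $1$, then
\[
 \rho^{lM}|g(\rho^l\sigma)|\le(\kappa/\rho+|\sigma|)^{-M},\qquad|l|\le1 .
\]
Moreover, for $\kappa$ small enough,
\[
 B(\sigma)(\kappa+|\sigma|)\Big(\frac{\kappa+|\sigma|}{\kappa/\rho+|\sigma|}\Big)^M\le\frac M2 .
\]
Indeed, the left-hand side is at most $eC_0$ for $|\sigma|\ge M\kappa$, and at most
$C_0(M+1)\kappa\rho^M$ for $|\sigma|\le M\kappa$. Therefore
\[
 |\cK(\rho^M)g(\tau)|\le\frac M2\int_{-\infty}^\tau(\kappa+|\sigma|)^{-M-1}d\sigma
 =\frac12(\kappa+|\tau|)^{-M},
\]
which proves the claim.

We use the analytic Fredholm theorem \cite{St}: if $\cK(z)$ is an analytic family of compact
operators on a connected open set, and $I-\cK(z)$ is invertible at one point, then it is
invertible outside a discrete set. Choose $\theta\in]\rho^{-1},1[$ such that the circle
$|z|=\theta$ avoids this set. Near this circle,
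\[
 (I-\cK(z))^{-1}=\sum_{m\in\Z}z^m\mathcal G_m,\qquad\sum_m\theta^m\|\mathcal G_m\|<\infty .
\]
The operators $\mathcal G_m$ are real, because the $\cK_l$ are. Then
$\tilde\phi_j=\sum_m\mathcal G_m\tilde H_{j+m}$ solves \eqref{conv} and obeys the required bound.
Finally, \eqref{tail} follows from \eqref{conv} at $\tau=\rho^jt_0$ and the rapid decay of $B_l$.
\end{proof}

\subsection{The Normal Form}
Let $t_0\in[-1,0[$ and $0<\e\le1$. We look for a solution of mean zero of the form
\begin{equation}\label{scaling}
 z_{a,h}(t,x)=\e Z_{a,h}(t_0+\e t,x),\qquad
 \widehat{Z_{a,h}}(t,\xi)=\sqrt{k_a}\,e^{id_ap(\xi)t/\e}\,v_{a,h,\xi}(t).
\end{equation}
From now on $t\in[t_0,0[$ is the rescaled time. Equation \eqref{eqz} becomes
\begin{equation}\label{eqv}
 \p_tv=\cN(v,v),
\end{equation}
where $\cN$ is symmetric, bilinear over $\R$, and depends on $t$. Each interaction contributes
one term to the equation of each of its three modes. This term is a constant, times the frequency
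of that mode, times $e^{\pm i\Omega t/\e}$, times the product of the other two amplitudes,
possibly conjugated.

Let $\cR$ be the part of $\cN$ given by balanced interactions. Let $\cB$ be obtained from
$\cN-\cR$ by dividing each term by the corresponding $\pm i\Omega$, so that
$\e(\p_t\cB)=\cN-\cR$. By Lemma \ref{lem_res}(1) and $\al\ge1$,
\begin{equation}\label{Bsymbol}
 \text{the coefficients of $\cB$ are }O(\xi_{\max}^{-1}).
\end{equation}

For a sequence $v$ indexed by the modes and $j\ge0$, we set
\[
 |v|_j=\sum_{a,h}\ \sum_{r^j\le|\xi|<r^{j+1}}|v_{a,h,\xi}|,\qquad
 V_j(t)=\rho^j\LR{\rho^jt}^{-1}W_j(t),\qquad
 \|v\|_{V(t)}=\sup_{j\ge0}\frac{|v|_j}{V_j(t)} .
\]
For a sequence of continuous functions on $[t_0,0[$, we write $\|v\|_V$ and $\|v\|_W$ for the
suprema of $|v(t)|_j/V_j(t)$ and $|v(t)|_j/W_j(t)$. By \eqref{rlarge}, for $j\ge0$ and
$t\in[-1,0[$ we have
\begin{equation}\label{weights}
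\begin{gathered}
 W_{j+1}\sim W_j,\qquad V_j\lesssim V_{j+1}\le\tfrac12V_j,\qquad V_0\sim W_0\sim1,\\
 r^{-j}V_j\le W_j\lesssim V_j,\qquad r^jW_j^2\le V_j,\qquad
 \int_{-\infty}^tV_j\lesssim W_j(t).
\end{gathered}
\end{equation}

Given $(\phi_j)_{j\in\Z}$, we denote by $\phi^+$ the sequence that equals $\phi_j$ on the shell
modes of level $j\ge0$ and vanishes on all other modes. Then $\|\phi^+\|_W\lesssim\|\phi\|_W$.
Since $\theta\rho>1$, we also have
\begin{equation}\label{Sbound}
 |S^+|_j+\rho^{-j}|\p_tS^+|_j\lesssim\mu^j\LR{\rho^jt}^{-M-1}\le V_j .
\end{equation}
The frequencies of a balanced interaction are comparable. Hence \eqref{weights} gives
\begin{equation}\label{Rbound}
 \|\cR(v,v')\|_V\lesssim\|v\|_W\|v'\|_W .
\end{equation}

\begin{lem}\label{lem_nf}
Let $C_1>0$ and let $\e$ be small. For $t\in[-1,0[$ and $\|w\|_{V(t)}\le C_1$, the equation
\begin{equation}\label{nf}
 v=w+\e\cB(v,v)
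\end{equation}
has a unique solution with $\|v\|_{V(t)}\le2C_1$, and $|v-w|_j\lesssim\e W_j(t)$. The map
\[
 w\mapsto\cC(t,w):=\cR\big(v+w,\cB(v,v)\big)-2\cB\big(v,\cN(v,v)\big)
\]
is bounded and Lipschitz on this ball for the norm $\|\cdot\|_{V(t)}$, uniformly in $t$ and $\e$.
If $\|w\|_V\le C_1$ and
\begin{equation}\label{eqw}
 \p_tw=\cR(w,w)+\e\,\cC(t,w)\quad\text{on }[t_0,0[,
\end{equation}
then $v$ solves \eqref{eqv}, and $Z\in C([t_0,0[;H^2)$.
\end{lem}

\begin{proof}
If a sum or difference of two frequencies has size at least $r^j$, then one of them has size at
least $r^{j-1}$. By \eqref{weights}, $\sum_{j'\ge j-1}V_{j'}\lesssim V_j$ and
$\sum_{j'}V_{j'}\lesssim1$. So convolution is a bounded bilinear operation for
$\|\cdot\|_{V(t)}$, uniformly in $t$. With \eqref{Bsymbol}, this gives
\[
 |\cB(v,v')|_j\lesssim r^{-j}V_j(t)\|v\|_{V(t)}\|v'\|_{V(t)} .
\]
The contraction principle solves \eqref{nf}, and $v$ is a Lipschitz function of $w$. The bound
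on $v-w$ follows from $r^{-j}V_j\le W_j$.

In $\cB(v,\cN(v',v''))$, the factor \eqref{Bsymbol} absorbs the derivative in $\cN$. In
$\cR(v,\cB(v',v''))$ it absorbs the derivative in $\cR$, because the outer interaction is
balanced. Both trilinear maps are therefore bounded for $\|\cdot\|_{V(t)}$. This proves the
assertion on $\cC$.

Let $w$ solve \eqref{eqw}. On compact subintervals of $[t_0,0[$ we have $V_j\lesssim r^{-3j}$.
So $v$ and $w$ are continuous in $\ell^1$ with weight $|\xi|^2$, and $w$ is $C^1$ in $\ell^1$.
The operators $I-\e\cB(v(t)+v(t'),\cdot)$ are invertible on $\ell^1$. Taking difference quotients
in \eqref{nf}, we find that $v$ is $C^1$ in $\ell^1$ and
\[
 \big(I-2\e\cB(v,\cdot)\big)\p_tv=\p_tw+(\cN-\cR)(v,v).
\]
By \eqref{nf} and \eqref{eqw}, $\p_tw=\cR(v,v)-2\e\cB(v,\cN(v,v))$. The right-hand side above thus
equals $(I-2\e\cB(v,\cdot))\cN(v,v)$, and \eqref{eqv} follows.
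\end{proof}

\subsection{Estimate for the Non-Shell Modes}
Let $\psi$ be supported on the non-shell modes. By Lemma \ref{lem_res}(2), so is $\cR(S^+,\psi)$.
The ladders may have resonances other than the principal ones, and these may amplify $\psi$. The
next estimate shows that this amplification does not accumulate from one level to the next.

\begin{prop}\label{prop_off}
Let $\e$ be small and let $g$ be supported on the non-shell modes, with $\|g\|_V<\infty$. Then
\[
 \p_t\psi=2\cR(S^+,\psi)+g,\qquad\psi(t_0)=0,
\]
has a solution on $[t_0,0[$, depending linearly on $g$, with $\|\psi\|_W\lesssim\|g\|_V$.
\end{prop}

\begin{proof}
Write $2\cR(S^+,\cdot)=\cW+\cD$, where $\cW$ comes from the ladder triads and $\cD$ from the links.
By \eqref{Sbound} and $r\mu=\rho$,
\begin{equation}\label{WD}
 \|\cW\psi\|_V+\|\cD\psi\|_V\lesssim\|\psi\|_W .
\end{equation}
On an interval $[t_0,t_1]$ with $t_1<0$, the weights $V_j$ and $W_j$ are comparable, with constants
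depending on $t_1$. Picard iteration therefore gives a solution with finite $W$-norm on each such
interval. It remains to bound this norm independently of $t_1$.

By Lemma \ref{lem_res}(3), $\cW$ is a direct sum of operators acting on the disjoint sets
$\mathfrak B_j$. The $\ell^1$-operator norm of the $j$-th one is $O(\rho^j\LR{\rho^jt}^{-2})$, and
the time integral of this quantity is bounded independently of $j$. Gronwall's lemma on each
$\mathfrak B_j$, direct integration on the other modes, and \eqref{weights} show that
\begin{equation}\label{Wflow}
 \|y\|_W\lesssim\|\p_ty-\cW y\|_V\qquad\text{if }y(t_0)=0 .
\end{equation}

Let $\cD_1$ be obtained from $\cD$ by dividing each term by $\pm i\Omega$. Let $\cD_2$ be obtained
from $\cD_1$ by replacing $S^+$ with $\p_tS^+$. By Lemma \ref{lem_res}(4) and \eqref{Sbound},
$\cD_1$ is bounded for both norms $\|\cdot\|_W$ and $\|\cdot\|_V$, and $\cD_2$ satisfies
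\eqref{WD}. Moreover,
\[
 \e\p_t(\cD_1\psi)=\cD\psi+\e\cD_2\psi+\e\cD_1\p_t\psi .
\]
Hence $y=\psi-\e\cD_1\psi$ vanishes at $t_0$ and satisfies
\[
 \p_ty-\cW y=g+\e\big(\cW\cD_1\psi-\cD_2\psi-\cD_1\p_t\psi\big).
\]
By \eqref{WD}, $\|\p_t\psi\|_V\lesssim\|\psi\|_W+\|g\|_V$. So \eqref{Wflow} gives
$\|\psi\|_W\lesssim\|g\|_V+\e\|\psi\|_W$, and we absorb the last term.
\end{proof}

\section{Blow-Up and Global Existence Results}\label{sec5}

\subsection{Proof of Theorem \ref{theo1}}\

\noindent\textbf{Step 1: Construction of the solution.}
We look for a solution of \eqref{eqw} of the form
\[
 w=S^++\phi^++\psi .
\]
Here $\phi=(\phi_j)_{j\in\Z}$ is defined for $t\le0$, and $\psi$ is defined on $[t_0,0[$ and
supported on the non-shell modes. We assume that $\|(\phi,\psi)\|:=\|\phi\|_W+\|\psi\|_W\le1$. By
\eqref{weights} and \eqref{Sbound}, $\|w\|_V$ is then bounded by a fixed constant $C_1$, and Lemma
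\ref{lem_nf} applies. Set
\[
 g=\cR(\phi^++\psi,\phi^++\psi)+\e\,\cC(t,w).
\]
Let $g_j$ be its restriction to the shell modes of level $j\ge0$, and let $g^\perp$ be its
restriction to the non-shell modes.

By Lemma \ref{lem_res}(2), the restriction of $\cR$ to shell sequences is the right-hand side of
\eqref{shell}, with level $-1$ set to zero. Also, $\cR(S^+,\psi)$ has no shell component. Since $S$
solves \eqref{shell}, equation \eqref{eqw} is equivalent to
\begin{equation}\label{split}
 \p_t\psi=2\cR(S^+,\psi)+g^\perp,\qquad
 \p_t\phi_j=\cL_j\phi+g_j+\mathbf 1_{\{j=0\}}\mathcal T\quad(j\ge0).
\end{equation}
The term $\mathcal T$ removes the contribution of level $-1$ from $\p_tS_0+\cL_0\phi$. It is an
affine function of $(\phi_{-1},\phi_0,\phi_1)$ with bounded coefficients. Define
\[
 H_j(t)=\int_{t_0}^t\big(g_j+\mathbf 1_{\{j=0\}}\mathcal T\big)dt'
 \quad\text{for }j\ge0\text{ and }t_0\le t\le0,
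\]
and $H_j(t)=0$ otherwise. Let $\Psi(\phi,\psi)$ be the pair obtained by applying Proposition
\ref{prop_lin} to $H$ and Proposition \ref{prop_off} to $g^\perp$.

By \eqref{Rbound} and Lemma \ref{lem_nf}, $\|g\|_V\lesssim\e+\|(\phi,\psi)\|^2$. By \eqref{weights},
$\|H\|_W\lesssim\|g\|_V+|t_0|$. Therefore
\[
 \|\Psi(\phi,\psi)\|\lesssim\e+|t_0|+\|(\phi,\psi)\|^2 .
\]
The same estimates show that, on the ball of radius $\kappa\le1$, the Lipschitz constant of $\Psi$
is $O(\e+|t_0|+\kappa)$. We fix $|t_0|=T_0$ small, and then take $\e\le\e_0$ small. The map $\Psi$
has a fixed point of norm $O(\e+T_0)$, which solves \eqref{split}. Lemma \ref{lem_nf} gives a
solution $v$ of \eqref{eqv} with
\begin{equation}\label{final}
 |v(t)-S^+(t)|_j\le C(\e+T_0)W_j(t),\qquad j\ge0,\quad t_0\le t<0 .
\end{equation}
Through \eqref{scaling}, it defines a solution $u\in C([0,T[;H^2)$ of \eqref{eq1}, with $T=T_0/\e$.

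\medskip\noindent\textbf{Step 2: The initial datum.}
Since $\psi(t_0)=0$, the rapid decay of $A$ and \eqref{tail} give $|w(t_0)|_j\le C_m\rho^{-mj}$ for
all $m$, uniformly in $\e$. Let $\ell^1_\sigma$ denote $\ell^1$ with weight $|\xi|^\sigma$. By
\eqref{Bsymbol},
\[
 \|\cB(v,v)\|_{\ell^1_{\sigma+1}}\lesssim_\sigma\|v\|_{\ell^1_\sigma}^2\qquad(\sigma\ge0).
\]
Induction in \eqref{nf} shows that $v(t_0)$ is bounded in every $\ell^1_\sigma$, uniformly in $\e$.
Hence $\|u_0\|_{H^\sigma}\le C_\sigma\e$. By uniqueness in $H^2$ and the continuation criterion, $u$
is the smooth solution issued from $u_0$, and the lifespan is at least $T$.

\medskip\noindent\textbf{Step 3: The blow-up rate.}
By \eqref{Sbound} and \eqref{final},
\[
 \|\p_xZ(t)\|_{L^\infty}\lesssim\sum_{j\ge0}r^j|v(t)|_j
 \lesssim\sum_{j\ge0}\rho^j\LR{\rho^jt}^{-M}\lesssim|t|^{-1}.
\]
Conversely, choose $j\ge0$ with $\rho^{-1}<\rho^j|t|\le1$. We may assume that $C(\e+T_0)\le\frac18$
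in \eqref{final}. Since $A_P\ge\frac14$ on $[-1,0]$, the shell mode of type $P$ and level $j$ has
modulus at least $\mu^j/8$. Therefore
\[
 \|\p_xZ(t)\|_{L^1}\gtrsim r^j\mu^j=\rho^j\gtrsim|t|^{-1}.
\]
Returning to the original variables, we obtain assertion (1). In particular, the lifespan is
exactly $T$.

\medskip\noindent\textbf{Step 4: The final state.}
We have $|v(t)|_j\lesssim\mu^j$, and $\mu r^s<1$. By \eqref{eqv}, each component of $v$ has a bounded
derivative. Hence $v(t)$ is bounded in $\ell^1_s$ and converges in this space as $t\to0$. This gives
the bound and the convergence in assertion (2).

Let $Z_*$ be the limit of $Z_{P,0}(t)$. Take a Schwartz function $\chi$ on $\R$ whose Fourier
transform is supported in $]\frac12,2[$ and equals $1$ at the point $1$. Set
$\chi_j(x)=r^j\chi(r^jx)$. For $j\in\ell\N$, the only shell frequency of $Z_{P,0}$ in
$]\frac12r^j,2r^j[$ is $r^j$. So \eqref{final} gives
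\[
 |\chi_j*Z_*(x)|\ge\mu^j\big(\tfrac14-C\theta^j\big)\qquad\text{for every }x .
\]
If $Z_*$ were differentiable at $x$, we would have $|Z_*(x-y)-Z_*(x)|\le C|y|$ for all $y$. Since
$\int\chi=0$, this would give $|\chi_j*Z_*(x)|\le Cr^{-j}$. That is impossible, because
$r^j\mu^j=\rho^j\to\infty$. \qed

\subsection{Proof of Theorem \ref{theo2}}
We use the Bourgain spaces $X^{\sigma,b}$, where each component has its own weight
$\LR{\tau-d_ap(\xi)}^b$. Let $b=\frac12+\kappa$ and $b'=\frac12-2\kappa$, with $\kappa>0$ small. We
claim that, for three components occurring in one monomial of $F$ and for $\sigma\ge\frac\al2$,
\begin{equation}\label{bil}
 \|\p_x(u_1u_2)\|_{X^{\sigma,-b'}}\lesssim
 \|u_1\|_{X^{\sigma,b}}\|u_2\|_{X^{\al/2,b}}+\|u_1\|_{X^{\al/2,b}}\|u_2\|_{X^{\sigma,b}} .
\end{equation}
The usual contraction argument \cite{B93,Tao} then gives a solution on a time interval depending only
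on $\|u_0\|_{H^{\al/2}}$, with persistence of regularity. The conservation laws bound this norm, so the
theorem follows.

Let $u_1,u_2,u_3$ have spatial frequencies of dyadic sizes $N_1,N_2,N_3\ge1$, and let $N=\max N_i$. By
duality and summation, it suffices to prove
\[
 N\Big|\iint u_1u_2u_3\Big|\lesssim C_N\|u_1\|_{X^{0,b}}\|u_2\|_{X^{0,b}}\|u_3\|_{X^{0,b'}},
\]
with $C_N=N^{\al/2}$ in the balanced case $N_1\sim N_2\sim N_3$, and with $C_N=N^{-\kappa}$ otherwise.
We split the frequency supports into boundedly many intervals of length $cN$, with $c$ small. We write
\[
 \nu_i=d_i|\xi_i|^\al,\qquad\Omega=\sum_i\nu_i\xi_i,\qquad\text{where }\sum_i\xi_i=0 .
\]
In the unbalanced case, Hypothesis \ref{hyp2} gives $|\Omega|\gtrsim N^{1+\al}$ and
$|\nu_i-\nu_{i'}|\gtrsim N^\al$ for all $i\ne i'$.

In both settings of the theorem we have
\begin{equation}\label{L4}
 \|u\|_{L^4_{t,x}}\lesssim\|u\|_{X^{0,2/5}} .
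\end{equation}
On $\T$ with $\al=2$, this is due to Bourgain \cite{B93}. On $\R$ it follows by interpolation from the
$L^6$ Strichartz estimate \cite{KPV} for $|\xi|\ge1$, and from Bernstein's inequality for $|\xi|\le1$.
Estimate \eqref{L4} always allows $C_N=N$, which settles $N\lesssim1$. If $|\Omega|\gtrsim N^{1+\al}$,
one factor has modulation $\gtrsim N^{1+\al}$. Placing it in $L^2$, we may take
$C_N=N^{1-(1+\al)b'}$. These two bounds prove \eqref{bil} on $\T$ for $\al=2$.

On $\R$, let $L_i$ denote the dyadic modulation of $u_i$. If $|\nu_i-\nu_{i'}|\gtrsim N^\al$, the
Cauchy-Schwarz inequality in Fourier variables gives
\begin{equation}\label{transv}
 \|u_iu_{i'}\|_{L^2}\lesssim(L_iL_{i'})^{1/2}N^{-\al/2}\|u_i\|_{L^2}\|u_{i'}\|_{L^2}.
\end{equation}
In the unbalanced case, we apply this to the two factors of lowest modulation. Since
$\max L_i\gtrsim N^{1+\al}$, we obtain $C_N=N^{1/2-\al+O(\kappa)}\le N^{-\kappa}$.

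In the balanced case, $\nu_1-\nu_2$ and $\Omega$ do not vanish together. Otherwise
$\nu_1=\nu_2=\nu_3$, so that the $|\xi_i|$ are proportional to $d_i^{-1/\al}$, which contradicts
nondegeneracy. By homogeneity, on each piece we have $|\nu_1-\nu_2|\gtrsim N^\al$ or
$|\Omega|\gtrsim N^{1+\al}$. In the first case \eqref{transv} gives $C_N=N^{1-\al/2}\le N^{\al/2}$. In
the second, $C_N=N^{1-(1+\al)b'}\le N^{\al/2}$. This proves \eqref{bil}. \qed

\end{document}
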